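\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Wide moments by telescoping]{Wide moments of Dirichlet $L$-functions by telescoping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nordentoft's asymptotic expansion for \emph{wide moments} of Dirichlet $L$-functions, for all widths, moduli and twists. A telescoping identity turns the relevant moment of Hurwitz zeta functions into one Mellin integral, whose residues are the terms of the expansion. We also correct two points in the original statement.
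\end{abstract}
\maketitle

\section{Introduction}
Few moments of $L$-functions are known to arbitrary precision. The basic example in the modulus aspect is the second moment of Dirichlet $L$-functions. Its leading term goes back to Paley \cite{Paley}, and Heath-Brown \cite{HB} showed that
\begin{equation}\label{eq:HB}
\frac{1}{\varphi(q)}\sum_{\chi \bmod q}|L(\chi,1/2)|^2=\sum_{de=q}\frac{\mu(e)}{e}\,T(d),\qquad T(d)\sim\log\frac{d}{8\pi}+\gamma+\frac{2\zeta(1/2)^2}{d^{1/2}}+\cdots,
\end{equation}
with a complete asymptotic series in $d^{-1/2}$. Other proofs have been given by Katsurada--Matsumoto \cite{KM} using Atkinson's dissection, and by Katsurada \cite{Kat} using Mellin--Barnes integrals. For prime $q$ there are also proofs by Bettin \cite{Bettin}, through a reciprocity law, and by Bainbridge--Khan--Tang \cite{BKT}, through stationary phase. This paper gives a short proof of a generalization of \eqref{eq:HB} due to Nordentoft \cite{Nor}.

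\subsection{Wide moments}
Fix $m\geq 2$ and Dirichlet characters $\psi_i$ modulo $\ell_i$ for $i=1,\ldots,m$. Write $\ell:=\operatorname{lcm}(\ell_1,\ldots,\ell_m)$ and $\psi:=\psi_1\cdots\psi_m$. Characters need not be primitive, and they are always multiplied pointwise. The \emph{wide moment} of modulus $q\geq1$ is
\begin{equation}\label{eq:W}
W(q):=\frac{1}{\varphi(q)^{m-1}}\sum_{\substack{\chi_1,\ldots,\chi_m \bmod q\\ \chi_1\cdots\chi_m=1}}\ \prod_{i=1}^m L(\psi_i\chi_i,1/2),
\end{equation}
where $1$ is the principal character modulo $q$. Nordentoft observed that orthogonality reduces $W(q)$ to a discrete moment of twisted Hurwitz zeta functions, and we keep this reduction. The work lies in expanding that moment.

Without twists, such moments had been expanded by Egami--Matsumoto \cite{EM} by means of multiple zeta functions. The only treatment of the general case known to us is \cite{Nor}. There the summand is analysed through Gauss sums and the functional equation of the Lerch zeta function, and is then split into powers and a remainder. The Euler--Maclaurin formula is applied in a different way to each part, the endpoint terms are expanded again, and the power responsible for the logarithm is treated by a limiting argument.

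\subsection{Telescoping}
We replace these steps by the identity
\begin{equation}\label{eq:telescope}
\sum_{b=1}^d u(b)=\sum_{b=1}^\infty\bigl(u(b)-u(b+d)\bigr),
\end{equation}
which holds for every finitely supported sequence $u$. In each residue class modulo $\ell$, our summand is $b^{-m/2}$ times a smooth function of $\sqrt{b/d}$. The difference $u(b)-u(b+d)$ has the same form. Thus \eqref{eq:telescope} removes the sharp cutoff with no error, and one Mellin inversion gives the whole expansion. The logarithm comes from a double pole.

The tools are classical. Mellin inversion for sums of this kind is surveyed by Flajolet--Gourdon--Dumas \cite{FGD}, and our model is their treatment of the harmonic numbers through $\sum_b(1/b-1/(b+d))$. Mellin transforms and smooth cutoffs have also been used to prove Euler--Maclaurin expansions for singular integrands; see Monegato--Lyness \cite{ML}, and Sidi \cite{Sidi} for general expansions of that type. We quote none of these results. Our contribution is to observe that wide moments can be handled in the same way as the harmonic numbers.

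\subsection{Statement of results}
The following is \cite[Theorem 1.1]{Nor}, with the two corrections described in Remark \ref{rem:corrections}.

\begin{thm}\label{thm:main}
There is a function $T$ on the positive integers, depending only on $\psi_1,\ldots,\psi_m$, such that for every $q\geq1$
\begin{equation}\label{eq:WT}
W(q)=\sum_{de=q}\frac{\mu(e)\psi(e)}{e^{m/2}}\,T(d).
\end{equation}
For each residue class $a$ modulo $\ell$ there are constants $c_a$ and $(c_{k,a})_{k\geq0}$, depending only on $a$ and the $\psi_i$, such that for all $K\geq1$ and all $d\geq 1$ with $d\equiv a \bmod \ell$
\begin{equation}\label{eq:expansion}
T(d)=c_{0,a}+c_a\,d^{1-m/2}\log d+\sum_{k=1}^{K-1}c_{k,a}\,d^{-k/2}+O_{m,K,\ell}(d^{-K/2}).
\end{equation}
If $m\geq3$, then $c_{0,a}=L(\psi,m/2)$. If $m=2$, then $c_{0,a}=L(\psi,1)+I_a$, where $I_a$ is the integral \eqref{eq:Ia}.
\end{thm}

When $\psi$ is principal, the symbol $L(\psi,1)$ here stands for the limit of $\sum_{b\leq d}\psi(b)/b-\frac{\varphi(\ell)}{\ell}\log d$ as $d\to\infty$.

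\begin{remark}\label{rem:corrections}
The statement in \cite{Nor} omits the weight $\psi(e)e^{-m/2}$ in \eqref{eq:WT}, although the factor $e^{-m/2}$ is implicit in the proof given there and appears in \eqref{eq:HB}. It also gives the constant term as $L(\psi,m/2)$ when $m=2$. We show in Section \ref{sec:necessary} that both corrections are necessary.
\end{remark}

\begin{remark}\label{rem:prime}
For prime $q$, equation \eqref{eq:WT} reads $W(q)=T(q)-\psi(q)T(1)q^{-m/2}$. So $W(q)$ itself has the expansion \eqref{eq:expansion}, with a change only in the coefficient of $q^{-m/2}$.
\end{remark}

The proof makes no distinction between primitive and imprimitive twists, and it does not require $(q,\ell)=1$. It also identifies the lower-order coefficients (Remark \ref{rem:coefficients}). The non-vanishing results of \cite{Nor} rest on other moment estimates, and we do not revisit them.

\section{Analytic properties of Hurwitz zeta functions}
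For $\Re s>1$ and $\Re x>0$ put $\zeta(s,x):=\sum_{n\geq0}(n+x)^{-s}$. We need only the following textbook facts, whose proof we include.

\begin{lemma}\label{lem:hurwitz}
The function $E(s,x):=(s-1)\zeta(s,x)$ extends holomorphically to $s\in\C$, $\Re x>0$, and $E(1,x)=1$. In each vertical strip it grows at most polynomially in $s$, locally uniformly for real $x>0$.
\end{lemma}
\begin{proof}
Integration by parts gives
\[
y^{-s}=\int_0^1(y+v)^{-s}\,dv+s\int_0^1(1-v)(y+v)^{-s-1}\,dv.
\]
For $\Re s>1$ we sum over $y=x,x+1,\ldots$ and multiply by $s-1$, obtaining
\[
E(s,x)=x^{1-s}+(s-1)\int_0^1(1-v)E(s+1,x+v)\,dv.
\]
Holomorphy and polynomial growth are clear for $\Re s>2$, and each use of this identity carries them one unit to the left. At $s=1$ it gives $E(1,x)=1$.
\end{proof}

In particular, for $1\leq r\leq \ell$ the function
\[
Z_r(s):=\sum_{\substack{b\geq1\\ b\equiv r\bmod \ell}}b^{-s}=\ell^{-s}\zeta(s,r/\ell)
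\]
is meromorphic on $\C$, with polynomial growth as $|\Im s|\to\infty$ in vertical strips. Its only pole is a simple one at $s=1$, with residue $1/\ell$.

\subsection{Twisted Hurwitz zeta functions}
For integers $b,d\geq1$ and $\Re s>1$, separating $n=0$ and sorting the other terms modulo $\ell$ gives
\begin{equation}\label{eq:twisted}
\sum_{n\geq0}\frac{\psi_i(b+nd)}{(b+nd)^s}=\frac{\psi_i(b)}{b^s}+\frac{1}{(\ell d)^s}\sum_{j=1}^{\ell}\psi_i(b+jd)\,\zeta\Bigl(s,\frac{j+b/d}{\ell}\Bigr).
\end{equation}
Let $L_i(b,d)$ be the value of the right-hand side at $s=1/2$. Fix a residue class $a$ modulo $\ell$, and for $r\in\Z$ put
\[
U_{i,r}(x):=\ell^{-1/2}\sum_{j=1}^{\ell}\psi_i(r+ja)\,\zeta\Bigl(\frac12,\frac{j+x}{\ell}\Bigr),\qquad
f_r(t):=\prod_{i=1}^m\bigl(\psi_i(r)+t\,U_{i,r}(t^2)\bigr).
\]
By Lemma \ref{lem:hurwitz}, $U_{i,r}$ is smooth for $x>-1$. Hence $f_r$ is smooth on $\R$. It depends on $r$ only modulo $\ell$, and $f_r(0)=\psi(r)$. Multiplying the values of \eqref{eq:twisted} at $s=1/2$, we get
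\begin{equation}\label{eq:product}
\prod_{i=1}^m L_i(b,d)=b^{-m/2}f_b\bigl(\sqrt{b/d}\bigr)\qquad\text{whenever } d\equiv a\bmod\ell.
\end{equation}

\section{Moments of twisted Hurwitz zeta functions}
The function in Theorem \ref{thm:main} will be the discrete moment
\begin{equation}\label{eq:T}
T(d):=\sum_{b=1}^d\prod_{i=1}^m L_i(b,d).
\end{equation}

\begin{thm}\label{thm:T}
The function \eqref{eq:T} satisfies \eqref{eq:expansion}. We have $c_{0,a}=L(\psi,m/2)$ for $m\geq3$, and $c_{0,a}=L(\psi,1)+I_a$ for $m=2$, where
\begin{equation}\label{eq:Ia}
I_a:=\frac1\ell\sum_{r=1}^{\ell}\int_0^1\frac{f_r(\sqrt x)-\psi(r)}{x}\,dx.
\end{equation}
\end{thm}

\begin{proof}
Fix $w\in C_c^\infty(\R)$ with $w=1$ on $[-2,2]$. Put $h_r:=wf_r$ and
\begin{equation}\label{eq:g}
g_r(t):=h_r(t)-\frac{t^m}{(1+t^2)^{m/2}}\,h_{r+a}\bigl(\sqrt{1+t^2}\bigr).
\end{equation}
Then $g_r\in C_c^\infty(\R)$ and $g_r(0)=\psi(r)$. Let $d\equiv a\bmod \ell$, and apply \eqref{eq:telescope} to $u(b):=b^{-m/2}h_b(\sqrt{b/d})$. The left-hand side is $T(d)$, by \eqref{eq:product}. For $t=\sqrt{b/d}$ we have $1+t^2=(b+d)/d$, so that $u(b)-u(b+d)=b^{-m/2}g_b(t)$. Therefore
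\begin{equation}\label{eq:smooth}
T(d)=\sum_{b=1}^\infty b^{-m/2}g_b\bigl(\sqrt{b/d}\bigr).
\end{equation}

For $\Re s>0$, integrating by parts $n\geq 1$ times gives
\[
\widetilde g_r(s):=\int_0^\infty g_r(t)t^{s-1}\,dt=\frac{(-1)^n}{s(s+1)\cdots(s+n-1)}\int_0^\infty g_r^{(n)}(t)\,t^{s+n-1}\,dt.
\]
Since $n$ is arbitrary, $\widetilde g_r$ is meromorphic on $\C$ and decays faster than any power of $|\Im s|$ in vertical strips. It has at most simple poles, at $s=-k$ for $k=0,1,2,\ldots$. Taking $n=k+1$ shows that the residue there is
\[
A_k(r):=g_r^{(k)}(0)/k!.
\]
Insert the Mellin inversion formula for $g_b$, on the line $\Re s=1$, into \eqref{eq:smooth}. As $(m+1)/2>1$, the sum and the integral converge absolutely, and we obtain
\begin{equation}\label{eq:mellin}
T(d)=\frac{1}{2\pi i}\int_{(1)}F(s)\,d^{s/2}\,ds,\qquad F(s):=\sum_{r=1}^{\ell}\widetilde g_r(s)\,Z_r\Bigl(\frac{m+s}{2}\Bigr).
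\end{equation}

The function $F$ depends on $d$ only through $a$, and it decays rapidly in vertical strips. Its poles lie among $0,-1,-2,\ldots$. They are simple, except that the pole at $s=2-m$ may be double. Hence the residue of $F(s)d^{s/2}$ at $s=2-m$ has the form
\[
(c_a\log d+c_{m-2,a})\,d^{1-m/2},
\]
and the residue at any other point $s=-k$ is $c_{k,a}d^{-k/2}$, with
\begin{equation}\label{eq:ck}
c_{k,a}=\sum_{r=1}^{\ell}A_k(r)\,Z_r\Bigl(\frac{m-k}{2}\Bigr)\qquad(k\neq m-2).
\end{equation}
Move the contour to $\Re s=-K-m-1/2$. The new integral and the terms $c_{k,a}d^{-k/2}$ with $K\leq k\leq K+m$ are $O(d^{-K/2})$, and \eqref{eq:expansion} follows. The implied constant depends only on $m,K,\ell$, because for given $m,\ell$ there are finitely many choices of $a$ and the $\psi_i$.

It remains to identify $c_{0,a}$. For $m\geq3$, equation \eqref{eq:ck} with $A_0=\psi$ gives $c_{0,a}=L(\psi,m/2)$. For $m=2$ we use \eqref{eq:product} to write
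\[
T(d)-\sum_{b=1}^d\frac{\psi(b)}{b}=\frac1d\sum_{b=1}^d\frac{f_b(\sqrt{b/d})-\psi(b)}{b/d}.
\]
The integrands in \eqref{eq:Ia} are continuous on $(0,1]$ and $O(x^{-1/2})$. So the right-hand side, sorted by $b$ modulo $\ell$ into Riemann sums, tends to $I_a$ as $d\to\infty$. Comparison with \eqref{eq:expansion} gives $c_{0,a}=L(\psi,1)+I_a$.
\end{proof}

\begin{remark}\label{rem:coefficients}
The leading Laurent coefficient of $F$ at $s=2-m$ gives
\begin{equation}\label{eq:ca}
c_a=\frac1\ell\sum_{r=1}^\ell A_{m-2}(r).
\end{equation}
The numbers $A_k(r)$ are easy to compute. From $\zeta(s,x)=x^{-s}+\zeta(s,x+1)$ we get
\[
U_{i,r}(x)=\psi_i(r+a)(1+x)^{-1/2}+U_{i,r+a}(1+x),
\]
and therefore
\[
g_r(t)=\prod_{i=1}^m\bigl(\psi_i(r)+t\,U_{i,r}(t^2)\bigr)-\prod_{i=1}^m t\,U_{i,r}(t^2)\qquad(|t|\leq1).
\]
Formally, this difference collects the tuples $n_1\equiv\cdots\equiv n_m\bmod d$ with a given smallest entry. In this sense \eqref{eq:smooth} is a smoothed relative of the Atkinson dissection used in \cite{KM}.

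For example, if $m=2$ and $\ell=1$, then $g_1(t)=1+2t\,\zeta(1/2,1+t^2)$ near $t=0$. Equations \eqref{eq:ck} and \eqref{eq:ca} then give the known explicit form of the series in \eqref{eq:HB} (compare \cite{KM}):
\[
T(d)\sim\log d+c_{0,0}+2\sum_{j\geq0}\binom{-1/2}{j}\zeta(\tfrac12+j)\,\zeta(\tfrac12-j)\,d^{-j-1/2}.
\]
\end{remark}

\section{Application to wide moments of Dirichlet $L$-functions}
\subsection{The asymptotic expansion}
We pass from $T$ to $W$ by orthogonality and M\"obius inversion, as in \cite{HB} and \cite{Nor}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For every character $\chi$ modulo $q$ and all $b,d,e\geq1$ we have
\begin{equation}\label{eq:two}
L(\psi_i\chi,1/2)=\sum_{n=1}^q\chi(n)L_i(n,q),\qquad L_i(eb,ed)=\frac{\psi_i(e)}{e^{1/2}}L_i(b,d).
\end{equation}
Indeed, the corresponding identities of Dirichlet series are immediate for $\Re s>1$, and they continue to $s=1/2$.

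Insert the first identity into \eqref{eq:W}, with summation variables $n_1,\ldots,n_m$, and write $\chi_m=\overline{\chi_1\cdots\chi_{m-1}}$. For $i<m$, the average of $\chi_i(n_i)\overline{\chi_i}(n_m)$ over $\chi_i$ is $1$ if $n_i=n_m$ and $(n_m,q)=1$, and is $0$ otherwise. Detecting coprimality with the M\"obius function, we find
\[
W(q)=\sum_{\substack{1\leq n\leq q\\(n,q)=1}}\prod_{i=1}^mL_i(n,q)=\sum_{de=q}\mu(e)\sum_{b=1}^d\prod_{i=1}^mL_i(eb,ed).
\]
By the second identity in \eqref{eq:two}, this is \eqref{eq:WT}. The remaining assertions are Theorem \ref{thm:T}.
\end{proof}

\subsection{Necessity of the corrections}\label{sec:necessary}
We finish by justifying Remark \ref{rem:corrections}. Nothing in this subsection is used in the proof above.

First let $m\geq3$ and fix a prime $p$. As $n\to\infty$, Theorem \ref{thm:main} gives
\[
W(p^n)\longrightarrow\bigl(1-\psi(p)p^{-m/2}\bigr)L(\psi,m/2)\neq0.
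\]
An unweighted formula $W(q)=\sum_{de=q}\mu(e)T^*(d)$ with $T^*(d)\to L(\psi,m/2)$ would instead give $W(p^n)=T^*(p^n)-T^*(p^{n-1})\to0$. So the weight in \eqref{eq:WT} cannot be omitted.

Next let $m=2$ and $\psi_1=\psi_2=\rho$, where $\rho$ is a cubic, hence even, character modulo $7$. For primitive $\chi$, the functional equation \cite[Chapter 9]{Dav} reads $L(\chi,1/2)=\epsilon(\chi)\overline{L(\chi,1/2)}$, where the root number $\epsilon(\chi)$ is a normalized Gauss sum and $\epsilon(\chi)\epsilon(\overline\chi)=1$. If $\chi$ is non-principal modulo a prime $q\neq7$, factoring the Gauss sum gives $\epsilon(\rho\chi)=\rho(q)\chi(7)\epsilon(\rho)\epsilon(\chi)$. Thus $\epsilon(\rho\chi)\epsilon(\rho\overline\chi)=\rho(q)^2\epsilon(\rho)^2$. The principal character contributes $O(1/q)$ to $W(q)$, so
\[
W(q)=\rho(q)^2\epsilon(\rho)^2\,\overline{W(q)}+O(1/q).
\]
Here $\psi=\rho^2$ is non-principal, so $c_a=0$ by \eqref{eq:ca}. Letting $q\to\infty$ through primes $q\equiv a\bmod 7$ and using Remark \ref{rem:prime}, we obtain
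\[
c_{0,a}=\rho(a)^2\epsilon(\rho)^2\,\overline{c_{0,a}}\qquad(7\nmid a).
\]
Since $\rho(a)^2$ varies with $a$, the constants $c_{0,a}$ cannot all equal the non-zero number $L(\rho^2,1)$. So the term $I_a$ cannot be omitted either.

\begin{thebibliography}{99}

\bibitem{BKT}
A.~Bainbridge, R.~Khan, and Z.~S. Tang.
\newblock On moments of $L$-functions over Dirichlet characters.
\newblock arXiv:2501.15075, 2025.

\bibitem{Bettin}
S.~Bettin.
\newblock On the reciprocity law for the twisted second moment of Dirichlet $L$-functions.
\newblock {\em Trans. Amer. Math. Soc.}, 368:6887--6914, 2016.

\bibitem{Dav}
H.~Davenport.
\newblock {\em Multiplicative number theory}, third edition.
\newblock Graduate Texts in Mathematics 74, Springer, 2000.

\bibitem{EM}
S.~Egami and K.~Matsumoto.
\newblock Asymptotic expansions of multiple zeta functions and power mean values of Hurwitz zeta functions.
\newblock {\em J. London Math. Soc. (2)}, 66:41--60, 2002.

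\bibitem{FGD}
P.~Flajolet, X.~Gourdon, and P.~Dumas.
\newblock Mellin transforms and asymptotics: harmonic sums.
\newblock {\em Theoret. Comput. Sci.}, 144:3--58, 1995.

\bibitem{HB}
D.~R. Heath-Brown.
\newblock An asymptotic series for the mean value of Dirichlet $L$-functions.
\newblock {\em Comment. Math. Helv.}, 56:148--161, 1981.

\bibitem{Kat}
M.~Katsurada.
\newblock An application of Mellin--Barnes' type integrals to the mean square of $L$-functions.
\newblock {\em RIMS K\^oky\^uroku}, 958, 1996.

\bibitem{KM}
M.~Katsurada and K.~Matsumoto.
\newblock Asymptotic expansions of the mean values of Dirichlet $L$-functions.
\newblock {\em Math. Z.}, 208:23--39, 1991.

\bibitem{ML}
G.~Monegato and J.~N. Lyness.
\newblock The Euler--Maclaurin expansion and finite-part integrals.
\newblock {\em Numer. Math.}, 81:273--291, 1998.

\bibitem{Nor}
A.~C. Nordentoft.
\newblock Wide moments of $L$-functions II: Dirichlet $L$-functions.
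\newblock arXiv:2111.03834, 2021.

\bibitem{Paley}
R.~E. A.~C. Paley.
\newblock On the $k$-analogues of some theorems in the theory of the Riemann $\zeta$-function.
\newblock {\em Proc. London Math. Soc. (2)}, 32:273--311, 1931.

\bibitem{Sidi}
A.~Sidi.
\newblock Euler--Maclaurin expansions for integrals with arbitrary algebraic endpoint singularities.
\newblock {\em Math. Comp.}, 81:2159--2173, 2012.

\end{thebibliography}
\end{document}
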